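\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{proposition}[theo]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{example}[theo]{Example}
\newtheorem{remark}[theo]{Remark}

\newcommand{\C}{\mathrm C}
\newcommand{\D}{\mathrm D}
\newcommand{\OO}{\mathrm O}
\newcommand{\SSS}{\mathrm S}
\newcommand{\FF}{\mathbb F}
\newcommand{\GL}{\mathop{\mathrm{GL}}}
\newcommand{\Sym}{\mathop{\mathrm{Sym}}}
\newcommand{\Alt}{\mathop{\mathrm{Alt}}}
\renewcommand{\wr}{\mathbin{\mathrm{wr}}}

\begin{document}
\title{On compatible groups and normal series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 20D30; Secondary 20E22, 05E18}

\keywords{compatible groups, normal series, wreath extension, paired subconstituents, local action, Ding--Verret Conjecture}

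\begin{abstract}
Two finite groups $L_1$ and $L_2$ are \emph{compatible} if some finite group has two isomorphic normal subgroups with quotients $L_1$ and $L_2$. Equivalently, their regular representations are the in-local and out-local actions of a finite arc-transitive digraph. Ding and Verret conjectured that two groups are compatible if and only if they have normal series with the same factors in the same order.

We decide both implications of this conjecture. Our main result is that groups with such series are always compatible. The converse is false: the groups $\C_2^3\rtimes\C_7$ and $\D_8\times\C_7$ of order $56$ are compatible and have no such series. We also show that the converse holds for large classes of groups, and that it holds for all groups after passing to suitable direct powers.
\end{abstract}

\maketitle

\section{Introduction}
Throughout the paper, groups and digraphs are finite. We write $\C_n$ and $\D_n$ for the cyclic and the dihedral group of order $n$, and $L^m$ for the direct product of $m$ copies of a group $L$.

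If a group acts transitively on the vertices and on the arcs of a digraph, then the stabiliser of a vertex induces a transitive group on the in-neighbours of that vertex and another on its out-neighbours. These are the \emph{in-local} and \emph{out-local actions} or, in the language of permutation groups, two \emph{paired subconstituents}. They have the same degree but need not be isomorphic. The study of how they are related goes back to Sims~\cite{Sims}, Quirin~\cite{Quirin}, Cameron~\cite{Cameron} and Knapp~\cite{Knapp}, and was taken up again by Giudici, Glasby, Li and Verret~\cite{GGLV}. For regular local actions, the question of which pairs occur is equivalent to a question about abstract groups (see~\cite[Theorem~3.1 and Corollary~3.5]{GGLV}), expressed by the case $k=2$ of the following definition.

\begin{definition}\label{def:compatible}
The groups $L_1,\ldots,L_k$ are \emph{compatible} if there is a group $G$ with pairwise isomorphic normal subgroups $N_1,\ldots,N_k$ such that $G/N_i\cong L_i$ for each $i$. In this case, $G$ is called a \emph{witness} for $L_1,\ldots,L_k$.
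\end{definition}

The definition puts no bound on the order of a witness, so one would like a criterion that refers only to the groups $L_i$. A natural candidate involves the next notion.

\begin{definition}\label{def:series}
A \emph{normal series} of a group $L$ is a chain $1=K_0\leq K_1\leq\cdots\leq K_\ell=L$ of normal subgroups of $L$. Its \emph{length} is $\ell$ and its \emph{$j$th factor} is $K_j/K_{j-1}$. Normal series of $L_1,\ldots,L_k$ are \emph{compatible} if they have the same length and, for every $j$, their $j$th factors are pairwise isomorphic.
\end{definition}

Only the isomorphism types of the factors matter here. Nothing is assumed about the way in which the groups act on the factors, or about the extensions involved. Ding and Verret proposed the following answer to the compatibility problem.\medskip

\noindent\textbf{Ding--Verret Conjecture}~\cite[Conjecture~1.1]{DV2}.
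\emph{Two groups are compatible if and only if they have compatible normal series.}\medskip

Each implication was previously known only under additional hypotheses. We decide both. Our main result (proved in Section~\ref{Sec:Main}) is that the condition is sufficient, for any number of groups.

\begin{theo}\label{Theo:Main}
If $L_1,\ldots,L_k$ have compatible normal series, then they are compatible. Moreover, they have a witness all of whose composition factors are composition factors of $L_1$.
\end{theo}

Our second result (proved in Section~\ref{Sec:Counter}) is that the condition is not necessary, and hence that the conjecture as stated is false.

\begin{theo}\label{Theo:Counter}
Let $p$ be a prime and let $J=B\rtimes R$ be a non-abelian group of order $p^n$, where $B$ and $R$ are elementary abelian and $[B,R,R]=1$. Let $Q$ be an irreducible subgroup of $\GL(n,p)$ of order coprime to $p$. Then $\FF_p^n\rtimes Q$ and $J\times Q$ are compatible, but they do not have compatible normal series.
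\end{theo}

For every prime $p$, one may take $J$ to be a Sylow $p$-subgroup of $\GL(3,p)$ and $Q$ to be a Singer cycle. When $p=2$, this gives the groups $\C_2^3\rtimes\C_7$ and $\D_8\times\C_7$.

Section~\ref{Sec:Summary} reviews earlier work and states our remaining results, and Section~\ref{Sec:Examples} illustrates them. The last three sections contain the proofs.

\section{Summary}\label{Sec:Summary}
We first recall the known necessary conditions. Compatible groups have the same composition factors, counted with multiplicity. An argument which Quirin~\cite{Quirin} attributes to Sims gives more: they have \emph{subnormal} series with the same factors in the same order (see~\cite[Corollary~4.4]{DV1}). Further conditions were found by Ding and Verret~\cite{DV1}, who proved in particular the following case of their conjecture.

\begin{theo}\label{Theo:DV}\cite[Theorem~5.6]{DV1}
Two compatible groups with no abelian composition factors have compatible normal series.
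\end{theo}

In the other direction, series of length two are easy to handle. If $J_1\unlhd L_1$ and $J_2\unlhd L_2$ are isomorphic and have isomorphic quotients, then the fibre product of $L_1$ and $L_2$ over the common quotient is a witness. For longer series, the strongest result we know of is~\cite[Corollary~6.23]{DV2}, which proves compatibility for groups having compatible normal series with certain additional properties. It implies that nilpotent groups of the same order are compatible, as are groups of the same square-free order. An example in the same paper shows that it does not cover all groups with compatible normal series. Its proof uses inverse limits and a generalisation of the wreath product, so the use of wreath-like constructions in this problem is due to Ding and Verret.

We now turn to the new results. Theorem~\ref{Theo:Main} follows by induction from the next statement, which says that compatibility can be lifted through arbitrary extensions with isomorphic kernels.

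\begin{theo}\label{Theo:Lift}
For $i\in\{1,\ldots,k\}$, let $J_i$ be a normal subgroup of a group $E_i$. Suppose that $J_1,\ldots,J_k$ are pairwise isomorphic and that $E_1/J_1,\ldots,E_k/J_k$ are compatible, with witness $H$. Then there exist groups $G$ and $X$ and epimorphisms $\pi_i:G\to E_i$ such that
\begin{enumerate}
\item for every $i$ and every $M\leq J_i$, the preimage of $M$ under $\pi_i$ is isomorphic to $M\times X$, and
\item every composition factor of $G$ is a composition factor of $H$ or of $J_1$.
\end{enumerate}
In particular, if $M_1,\ldots,M_k$ are pairwise isomorphic, with $M_i\unlhd E_i$ and $M_i\leq J_i$, then $E_1/M_1,\ldots,E_k/M_k$ are compatible.
\end{theo}

The proof is based on the method of Poto\v{c}nik, Spiga and Verret~\cite[Section~4]{PSV}, who showed that graph-restrictive permutation groups are semiprimitive. They use the \emph{wreath extension}, a construction from the embedding problem in Galois theory, to enlarge a prescribed local action by many copies of one group. The local action only sees a small part of the result, and the extra copies make room for an isomorphism between arc-stabilisers which moves that part. We also need an isomorphism between two subgroups of a group with prescribed quotients. To obtain it, we form the wreath extension over an overgroup of $H$ in which the relevant normal subgroups of $H$ are conjugate. The copy of $J_i$ seen by $\pi_i$ then splits off as a direct factor and can be cancelled.

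In view of Theorem~\ref{Theo:Counter}, it is natural to ask how much of the other implication survives. It turns out that it can only fail inside factors of prime-power order.

\begin{definition}\label{def:weak}
Normal series of $L_1$ and $L_2$ are \emph{weakly compatible} if they have the same length and, for every $j$, their $j$th factors either have the same prime-power order or are isomorphic direct products of non-abelian simple groups.
\end{definition}

\begin{theo}\label{Theo:Weak}
Two compatible groups have weakly compatible normal series.
\end{theo}

This extends both Theorem~\ref{Theo:DV} and the condition on subnormal series. It is proved in Section~\ref{Sec:Weak}, together with two corollaries. The first solves the compatibility problem for a class of groups which includes the supersoluble groups, the groups with no abelian composition factors and the groups with elementary abelian Sylow subgroups.

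\begin{cor}\label{Cor:Classes}
Let $L_1$ and $L_2$ be groups. Suppose that, for each prime $p$, at least one of the following holds:
\begin{enumerate}
\item the Sylow $p$-subgroups of $L_1$ and of $L_2$ are elementary abelian (possibly trivial);
\item every chief factor of $L_1$ or of $L_2$ which is a $p$-group has order $p$.
\end{enumerate}
Then $L_1$ and $L_2$ are compatible if and only if they have compatible normal series.
\end{cor}

The second shows that the Ding--Verret Conjecture is true up to direct powers. (The \emph{dimension} of an abelian chief factor of order $p^d$ is $d$.)

\begin{cor}\label{Cor:Powers}
Let $L_1$ and $L_2$ be compatible and let $m\geq 1$ be divisible by the dimension of each of their abelian chief factors. Then $L_1^m$ and $L_2^m$ have compatible normal series. Consequently, two arbitrary groups have compatible $m$th powers for some $m\geq 1$ if and only if their $m$th powers have compatible normal series for some $m\geq 1$.
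\end{cor}

We do not know whether the converse of Theorem~\ref{Theo:Weak} holds. In particular, our results do not decide whether $\Alt(4)$ and $\C_{12}$ are compatible, which is~\cite[Problem~20.21]{Kourovka}.

\section{Examples and groups of small order}\label{Sec:Examples}
We give two applications of the results above and then look at the smallest groups.

\begin{example}\label{ex:supersoluble}
By a theorem of Zappa~\cite[5.4.8]{Robinson}, a supersoluble group has a normal series whose factors have prime order, these orders being non-increasing from the bottom of the series to the top. This sequence of primes depends only on the order of the group. By Theorem~\ref{Theo:Main}, any collection of supersoluble groups of the same order is compatible. This contains the results of~\cite{DV2} on nilpotent groups and on groups of square-free order. It also shows, for instance, that there is a single $p$-group in which all the groups of order $p^n$ occur as quotients by pairwise isomorphic normal subgroups.
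\end{example}

\begin{example}
Let $L_1=\Sym(4)\times\C_7$ and let $L_2=(\C_2^3\rtimes\C_7)\times\C_3$, where $\C_7$ acts irreducibly on $\C_2^3$. Both groups have a subnormal series with factors $\C_2^2$, $\C_3$, $\C_2$, $\C_7$, from the bottom to the top. However, a normal series of $L_2$ with factors of prime-power order has a factor of order $8$, whereas no normal series of $L_1$ does. By Theorem~\ref{Theo:Weak}, the two groups are not compatible.

On the other hand, both $L_1^3$ and $L_2^3$ have a normal series with factors $\C_2^6$, $\C_3^3$, $\C_2^3$, $\C_7^3$. For $L_2^3$, the first factor consists of two of the three copies of $\C_2^3$. By Theorem~\ref{Theo:Main}, $L_1^3$ and $L_2^3$ are compatible. Thus compatibility does not descend from direct powers.
\end{example}

The only group of order less than $24$ which is not supersoluble is $\Alt(4)$. It is compatible with $\C_2\times\C_6$, since both have a normal series with factors $\C_2^2$, $\C_3$. By Theorem~\ref{Theo:Weak}, every group compatible with $\Alt(4)$ has a normal subgroup of order $4$, which excludes $\D_{12}$ and the non-abelian group $\C_3\rtimes\C_4$. Together with Example~\ref{ex:supersoluble}, this gives the following.

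\begin{proposition}
Two groups of the same order less than $24$ are compatible, except for $\Alt(4)$ and $\D_{12}$, for $\Alt(4)$ and $\C_3\rtimes\C_4$, and possibly for $\Alt(4)$ and $\C_{12}$.
\end{proposition}

As for the undecided pair, $\Alt(4)^2$ and $\C_{12}^2$ are compatible, because each has a normal series with factors $\C_2^2$, $\C_2^2$, $\C_3^2$. To show that $\Alt(4)$ and $\C_{12}$ are compatible, it would suffice to find a $2$-group $P$ with isomorphic normal subgroups $M_1$ and $M_2$ such that $P/M_1\cong\C_2^2$ and $P/M_2\cong\C_4$, and with an automorphism $t$ of order $3$ which normalises $M_1$ and acts non-trivially on $P/M_1$. Indeed, Theorem~\ref{Theo:Lift} would then apply with $E_1=P\rtimes\langle t\rangle$, $E_2=P\times\C_3$ and $J_1=J_2=P$. Note that $t$ is not required to normalise $M_2$.

\section{Proof of Theorem~\ref{Theo:Main}}\label{Sec:Main}
We begin by describing the wreath extension in the form that we need. It is a variant of the construction in~\cite[Section~4]{PSV}, and we verify all the required properties. Homomorphisms are written as exponents and composed from left to right.

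Let $F$ be a group, let $H$ be a subgroup of $F$ and let $\varepsilon:E\to H$ be an epimorphism with kernel $K$. Let $\Delta$ be the set of right cosets of $H$ in $F$, on which $F$ acts by right multiplication, and write $\omega$ for the coset $H$. For each $\delta\in\Delta$, choose $t_\delta\in\delta$, with $t_\omega=1$. For $\delta\in\Delta$ and $g\in F$, define
\[
c(\delta,g)=t_\delta\, g\, t_{\delta g}^{-1}.
\]
Since $t_\delta g$ and $t_{\delta g}$ both lie in the coset $\delta g$, we have $c(\delta,g)\in H$. It is immediate from the definition that
\begin{equation}\label{eq:cocycle}
c(\delta,1)=1\quad\textrm{and}\quad c(\delta,gg')=c(\delta,g)\,c(\delta g,g')\quad\textrm{for all }g,g'\in F,
\end{equation}
and that
\begin{equation}\label{eq:base}
\omega h=\omega\quad\textrm{and}\quad c(\omega,h)=h\quad\textrm{for all }h\in H.
\end{equation}

We view the wreath product $E\wr_\Delta F$ as the set of pairs $(g,f)$, where $g\in F$ and $f:\Delta\to E$ is a function, with multiplication
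\begin{equation}\label{eq:mult}
(g,f)(g',f')=(gg',f''),\qquad\textrm{where }f''(\delta)=f(\delta)f'(\delta g).
\end{equation}
Let
\begin{equation}\label{eq:A}
A=\{(g,f)\in E\wr_\Delta F\mid f(\delta)^\varepsilon=c(\delta,g)\textrm{ for every }\delta\in\Delta\}
\end{equation}
and define $\varphi:A\to F$ by $(g,f)^\varphi=g$.

\begin{lemma}\label{lem:A}
The set $A$ is a group and $\varphi$ is an epimorphism whose kernel is isomorphic to $K^{|\Delta|}$.
\end{lemma}
\begin{proof}
Let $(g,f),(g',f')\in A$ and let $f''$ be as in~\eqref{eq:mult}. By~\eqref{eq:cocycle},
\[
f''(\delta)^\varepsilon=c(\delta,g)\,c(\delta g,g')=c(\delta,gg')
\]
for every $\delta\in\Delta$, so $A$ is closed under multiplication. Given $g\in F$, the surjectivity of $\varepsilon$ allows us to choose the values $f(\delta)$ so that $(g,f)\in A$. Hence $A$ is a non-empty multiplicatively closed subset of a finite group, and is therefore a subgroup. The same choice shows that $\varphi$ is surjective, and $\varphi$ is a homomorphism by~\eqref{eq:mult}. Since $c(\delta,1)=1$, its kernel consists of the pairs $(1,f)$ with $f:\Delta\to K$, and these multiply point-wise.
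\end{proof}

We now restrict to $H$ and single out the coordinate $\omega$. Let
\begin{align}
G&=\{(g,f)\in A\mid g\in H\},\label{eq:G}\\
D&=\{(1,f)\in A\mid f(\delta)=1\textrm{ for every }\delta\neq\omega\},\label{eq:D}
\end{align}
and define $\eta:G\to E$ by $(g,f)^\eta=f(\omega)$. Thus $G$ is the preimage of $H$ under $\varphi$, and $D$ is a subgroup of $G$.

\begin{lemma}\label{lem:eta}
The map $\eta$ is an epimorphism and $x^{\eta\varepsilon}=x^\varphi$ for every $x\in G$. Moreover, $D$ is normal in $G$ and $\eta$ maps $D$ isomorphically onto $K$.
\end{lemma}
\begin{proof}
As $H$ fixes $\omega$, it follows from~\eqref{eq:mult} that $\eta$ is a homomorphism. For $x=(g,f)\in G$, equations~\eqref{eq:base} and~\eqref{eq:A} give
\[
x^{\eta\varepsilon}=f(\omega)^\varepsilon=c(\omega,g)=g=x^\varphi.
\]
An element $(1,d)$ of $D$ is determined by $d(\omega)$, which may be any element of $K$. So $\eta$ maps $D$ isomorphically onto $K$. The image of $\eta$ therefore contains $K$. It is also mapped onto $H$ by $\varepsilon$, and hence it equals $E$.

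Finally, let $x=(g,f)\in G$ and $(1,d)\in D$. Since $K\unlhd E$, there is an element $(1,d')\in D$ with $d'(\omega)=f(\omega)^{-1}d(\omega)f(\omega)$. As $\delta g=\omega$ if and only if $\delta=\omega$, we have $d(\delta)f(\delta)=f(\delta)d'(\delta g)$ for every $\delta\in\Delta$. By~\eqref{eq:mult}, this says that $(1,d)x=x(1,d')$. Thus $D\unlhd G$.
\end{proof}

Two standard facts are needed in addition. The first is well known (see, for example,~\cite{Hall}) and its proof is short.

\begin{lemma}\label{lem:conjugate}
Every group $H$ is a subgroup of a group $F$ in which any two isomorphic subgroups of $H$ are conjugate.
\end{lemma}
\begin{proof}
Embed $H$ in $F=\Sym(H)$ by right multiplication. Let $\theta:N\to N'$ be an isomorphism between subgroups of $H$, and let $u_1,\ldots,u_r$ and $v_1,\ldots,v_r$ be representatives for the left cosets in $H$ of $N$ and of $N'$, respectively. Define $s\in F$ by $(u_jy)^s=v_jy^\theta$, for $y\in N$ and $1\leq j\leq r$. Then $(hy)^s=h^sy^\theta$ for all $h\in H$ and $y\in N$. Hence $s^{-1}ys=y^\theta$ in $F$, and $N^s=N'$.
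\end{proof}

The second follows from the Krull--Remak--Schmidt Theorem~\cite[3.3.8]{Robinson}, by which a finite group determines the multiset of isomorphism types of the factors in a decomposition into directly indecomposable groups.

\begin{lemma}\label{lem:cancel}
If $J$, $X$ and $X'$ are groups with $J\times X\cong J\times X'$, then $X\cong X'$.
\end{lemma}

\noindent\textit{Proof of Theorem~$\ref{Theo:Lift}$.}
By hypothesis, there are epimorphisms $\rho_i:H\to E_i/J_i$ whose kernels $N_1,\ldots,N_k$ are pairwise isomorphic. Consider the fibre product
\[
E=\{(h,e_1,\ldots,e_k)\in H\times E_1\times\cdots\times E_k\mid h^{\rho_i}=J_ie_i\textrm{ for each }i\},
\]
with its projections $\varepsilon:E\to H$ and $\sigma_i:E\to E_i$. These projections are surjective. The kernel $K$ of $\varepsilon$ is $K_1\times\cdots\times K_k$, where $K_i$ is the copy of $J_i$ in the coordinate $E_i$. Note that $K_i\unlhd E$ and that $\sigma_i$ maps $K_i$ isomorphically onto $J_i$.

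Choose $F\geq H$ as in Lemma~\ref{lem:conjugate}, and let $A$, $\varphi$, $G$, $D$ and $\eta$ be obtained from $F$, $H$ and $\varepsilon$ as above. By Lemma~\ref{lem:A}, $G$ is an extension of $K^{|\Delta|}$ by $H$, which proves~(2). By Lemma~\ref{lem:eta}, the map $\pi_i=\eta\sigma_i:G\to E_i$ is an epimorphism. Let $X_i$ be its kernel and let $Y_i$ be the preimage of $J_i$ under $\pi_i$.

\smallskip

\noindent\textsc{Claim 1. }The groups $Y_1,\ldots,Y_k$ are pairwise isomorphic.

\smallskip

\noindent
Let $x\in G$. By Lemma~\ref{lem:eta}, the first coordinate of $x^\eta$ is $x^\varphi$, so the definition of $E$ gives $J_ix^{\pi_i}=x^{\varphi\rho_i}$. Hence $x\in Y_i$ if and only if $x^\varphi\in N_i$. Since $N_i\leq H$, it follows from~\eqref{eq:G} that $Y_i$ is the full preimage of $N_i$ in $A$ under $\varphi$. By the choice of $F$, there is $s\in F$ with $N_1^s=N_i$, and by Lemma~\ref{lem:A} there is $a\in A$ with $a^\varphi=s$. Then $Y_1^a=Y_i$.~$_\blacksquare$

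\smallskip

\noindent\textsc{Claim 2. }For every $M\leq J_i$, the preimage of $M$ under $\pi_i$ is isomorphic to $M\times X_i$.

\smallskip

\noindent
Let $D_i=\{x\in D\mid x^\eta\in K_i\}$. As $D\unlhd G$ and $K_i\unlhd E$, we have $D_i\unlhd G$. By Lemma~\ref{lem:eta}, $\eta$ maps $D_i$ isomorphically onto $K_i$, and hence $\pi_i$ maps $D_i$ isomorphically onto $J_i$. Thus $D_i$ and $X_i$ are normal subgroups of $G$ with $D_i\cap X_i=1$ and $D_iX_i=Y_i$, that is, $Y_i=D_i\times X_i$. The preimage of $M$ is then the direct product of $X_i$ and the subgroup of $D_i$ corresponding to $M$.~$_\blacksquare$

\smallskip

Taking $M=J_i$ in Claim~2 and using Claim~1, we obtain $J_1\times X_1\cong J_i\times X_i$ for each $i$. Since $J_1\cong J_i$, Lemma~\ref{lem:cancel} yields $X_1\cong X_i$. Now~(1) follows from Claim~2, with $X=X_1$.

For the last assertion, the composite $G\to E_i\to E_i/M_i$ is surjective and, by~(1), its kernel is isomorphic to $M_i\times X$. These kernels are pairwise isomorphic, so $G$ is a witness for $E_1/M_1,\ldots,E_k/M_k$.\hfill\qedsymbol

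\medskip

\noindent\textit{Proof of Theorem~$\ref{Theo:Main}$.}
We use induction on the common length $\ell$ of the series. If $\ell=0$, then all the groups are trivial and the trivial group is a witness. Suppose that $\ell\geq 1$ and let $J_i$ be the first factor of the series of $L_i$, so that $J_i\unlhd L_i$. The groups $J_1,\ldots,J_k$ are pairwise isomorphic, and the quotients $L_i/J_i$ inherit compatible normal series of length $\ell-1$. By induction, these quotients have a witness $H$ whose composition factors are composition factors of $L_1/J_1$. The result follows from Theorem~\ref{Theo:Lift}, applied with $E_i=L_i$ and $M_i=1$.\hfill\qedsymbol

\section{Compatible groups without compatible normal series}\label{Sec:Counter}
Let $p$, $n$, $J=B\rtimes R$ and $Q$ be as in Theorem~\ref{Theo:Counter}, and let $V=\FF_p^n$. The witness will be built from a $p$-group in which two elementary abelian normal subgroups of the same order give the quotients $V$ and $J$, with $\GL(V)$ acting on the first quotient.

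\begin{lemma}\label{lem:P}
There exist a $p$-group $P$, an action of $\GL(V)$ on $P$ by automorphisms, and isomorphic normal subgroups $M_1$ and $M_2$ of $P$ such that
\begin{enumerate}
\item $M_1$ is $\GL(V)$-invariant and $P/M_1$ is isomorphic to the natural module $V$, and
\item $P/M_2\cong J$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $|R|=p^r$, so that $B$ has dimension $n-r$ over $\FF_p$. Let $I$ be the augmentation ideal of the group algebra $\FF_pR$ and let $\Lambda=\FF_pR/I^2$. Since $R$ is elementary abelian, $I/I^2\cong R$, and so $\Lambda$ has dimension $r+1$. Let
\[
W=V\otimes_{\FF_p}\Lambda\qquad\textrm{and}\qquad P=W\rtimes R,
\]
where $R$ acts on the second tensor factor by multiplication. Then $W$ is a free $\Lambda$-module of rank $n$. The action of $\GL(V)$ on the first tensor factor commutes with that of $R$, and hence extends to an action on $P$ which fixes $R$ element-wise.

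The submodule $WI=V\otimes(I/I^2)$ has dimension $nr$, and $R$ acts trivially on both $WI$ and $W/WI$. Therefore the subgroup $M_1$ generated by $WI$ and $R$ is their direct product and is normal in $P$. It is elementary abelian of order $p^{nr+r}$ and $\GL(V)$-invariant, and $P/M_1\cong W/WI\cong V$ as $\GL(V)$-modules. This proves~(1).

The hypothesis $[B,R,R]=1$ says that $I^2$ annihilates $B$, so $B$ is a $\Lambda$-module. As it is generated by at most $n$ elements, there is a surjective homomorphism of $\Lambda$-modules $W\to B$. Let $M_2$ be its kernel. Then $M_2\unlhd P$ and $P/M_2\cong B\rtimes R=J$, which proves~(2). Finally, $M_2$ is a subspace of $W$ of dimension
\[
n(r+1)-(n-r)=nr+r,
\]
and hence $M_2\cong M_1$.
\end{proof}

\noindent\textit{Proof of Theorem~$\ref{Theo:Counter}$.}
Let $P$, $M_1$ and $M_2$ be as in Lemma~\ref{lem:P}, and let
\[
G=(P\rtimes Q)\times P,\qquad N_1=M_1\times P,\qquad N_2=P\times M_2.
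\]
The subgroups $N_1$ and $N_2$ are normal in $G$, and they are isomorphic because $M_1\cong M_2$. Moreover, $G/N_1\cong V\rtimes Q$ and $G/N_2\cong Q\times J$. So these two groups are compatible.

Suppose that they have compatible normal series. The first non-trivial terms of the two series are then isomorphic; call them $T_1\unlhd V\rtimes Q$ and $T_2\unlhd J\times Q$. Since $Q$ is faithful and irreducible on $V$, the only minimal normal subgroup of $V\rtimes Q$ is $V$, and hence $V\leq T_1$. It follows that $T_2$ has an abelian subgroup of order $p^n$. As $p$ does not divide $|Q|$, the only subgroup of $J\times Q$ of order $p^n$ is $J$, which is not abelian. This is a contradiction.\hfill\qedsymbol

\begin{remark}
For $J=\D_8$ and $Q=\C_7$, we have $P\cong\C_2^3\wr\C_2$ and $M_1\cong M_2\cong\C_2^4$. Here $M_1$ is generated by the top group and the diagonal of the base group, while $M_2$ is the subgroup $\C_2^2\times\C_2^2$ of the base group. The witness has order $2^{14}\cdot 7$.
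\end{remark}

\section{Weakly compatible normal series}\label{Sec:Weak}
It remains to prove Theorem~\ref{Theo:Weak} and its corollaries. For a group $G$ and a prime $p$, let $\OO_p(G)$ be the largest normal $p$-subgroup of $G$. Let $\SSS(G)$ be the product of the non-abelian minimal normal subgroups of $G$. This is the largest normal subgroup of $G$ which is a direct product of non-abelian simple groups.

\begin{lemma}\label{lem:radical}
Let $\mathcal R$ be one of the operators $\OO_p$ and $\SSS$. If $N\unlhd G$, then $\mathcal R(N)=N\cap\mathcal R(G)$.
\end{lemma}
\begin{proof}
The subgroup $\mathcal R(N)$ is characteristic in $N$, hence normal in $G$, and so it lies in $\mathcal R(G)$. Conversely, $N\cap\mathcal R(G)$ is normal in $N$ and in $\mathcal R(G)$. Both the class of $p$-groups and the class of direct products of non-abelian simple groups are closed under taking normal subgroups, and therefore $N\cap\mathcal R(G)\leq\mathcal R(N)$.
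\end{proof}

\noindent\textit{Proof of Theorem~$\ref{Theo:Weak}$.}
Let $N_1$ and $N_2$ be isomorphic normal subgroups of a group $G$ and let $L_i=G/N_i$. By considering minimal normal subgroups, we can find a normal series $1=G_0<G_1<\cdots<G_\ell=G$ and operators $\mathcal R_1,\ldots,\mathcal R_\ell$, each of the form $\OO_p$ or $\SSS$, such that $G_j/G_{j-1}=\mathcal R_j(G/G_{j-1})$. For an arbitrary group $N$, define characteristic subgroups $N^{(j)}$ by
\[
N^{(0)}=1\qquad\textrm{and}\qquad N^{(j)}/N^{(j-1)}=\mathcal R_j(N/N^{(j-1)}).
\]

\smallskip

\noindent\textsc{Claim. }If $N\unlhd G$, then $N\cap G_j=N^{(j)}$ for each $j$.

\smallskip

\noindent
This is clear when $j=0$. If it holds for $j-1$, then the natural map identifies $N/N^{(j-1)}$ with the normal subgroup $NG_{j-1}/G_{j-1}$ of $G/G_{j-1}$. By Lemma~\ref{lem:radical}, the subgroup $N^{(j)}/N^{(j-1)}$ corresponds to the intersection of $NG_{j-1}/G_{j-1}$ with $G_j/G_{j-1}$. The elements of $N$ whose images lie in this intersection are precisely those of $N\cap G_j$.~$_\blacksquare$

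\smallskip

For $i\in\{1,2\}$, the subgroups $G_jN_i/N_i$ form a normal series of $L_i$. Fix $j\geq 1$, and let $P=G_j/G_{j-1}$ and $M_i=(N_i\cap G_j)G_{j-1}/G_{j-1}$. The $j$th factor of the series of $L_i$ is isomorphic to
\[
G_jN_i/G_{j-1}N_i\cong G_j/(N_i\cap G_j)G_{j-1}\cong P/M_i.
\]
By the Claim, $M_i\cong N_i^{(j)}/N_i^{(j-1)}$. Since $N_1\cong N_2$, this shows that $M_1\cong M_2$. If $P$ is a $p$-group, then $P/M_1$ and $P/M_2$ are $p$-groups of the same order. Otherwise, $P$ is a direct product of non-abelian simple groups. Then so are $P/M_1$ and $P/M_2$, and they have the same composition factors with the same multiplicities, so they are isomorphic. Thus the two series are weakly compatible.\hfill\qedsymbol

\medskip

\noindent\textit{Proof of Corollary~$\ref{Cor:Classes}$.}
One implication is Theorem~\ref{Theo:Main}. For the other, suppose that $L_1$ and $L_2$ are compatible and take weakly compatible normal series, as given by Theorem~\ref{Theo:Weak}. Consider two corresponding factors of order $p^e$. If~(1) holds for $p$, then both are elementary abelian and hence they are isomorphic. If~(2) holds for $p$, then each of them can be refined into $e$ chief factors of order $p$. Carrying out all these refinements produces compatible normal series.\hfill\qedsymbol

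\medskip

\noindent\textit{Proof of Corollary~$\ref{Cor:Powers}$.}
Take weakly compatible normal series of $L_1$ and $L_2$. The $m$th powers of their terms form normal series of $L_1^m$ and $L_2^m$, in which the corresponding non-soluble factors are isomorphic.

Now consider two corresponding factors of order $p^e$ in the original series, and refine each of them into chief factors. Let $U/T$ be one of the resulting chief factors of $L_i$, of dimension $d$, say. Then $d$ divides $m$, and the subgroups
\[
U^r\times T^{m-r},\qquad r=0,\ \frac md,\ \frac{2m}d,\ \ldots,\ m,
\]
are normal in $L_i^m$. They divide the factor $U^m/T^m$ into $d$ factors, each isomorphic to $(U/T)^{m/d}\cong\C_p^m$. For both values of $i$, the dimensions $d$ add up to $e$, so the $m$th power of each of the two original factors has been refined into $e$ factors isomorphic to $\C_p^m$. This gives compatible normal series of $L_1^m$ and $L_2^m$.

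The final assertion follows by applying the first to a pair of compatible direct powers, and from Theorem~\ref{Theo:Main}.\hfill\qedsymbol

\end{document}
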